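\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rev}[1]{\widetilde{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\turn}{\mathsf{turn}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\Fold}{\mathrm{Fold}}
\newcommand{\Read}{\mathrm{Read}}
\newcommand{\N}{\mathcal N}
\newcommand{\Tf}{T_{\to\circ}}
\newcommand{\Tp}{T_+^\circ}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ticket Entailment with fusion is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The implicational logic $T_\to$ of Ticket Entailment is decidable, by a theorem of Padovani and of Bimb\'o and Dunn. We prove that it becomes undecidable when its language is extended with fusion, the connective of which implication is the residual. The undecidability of the relevance logic $T$ therefore appears without any lattice connective, whereas the corresponding fragment of $R$ is decidable in doubly exponential time. The result holds for every logic between the calculus of identity, suffixing and contraction with fusion, and the positive logic $T$ with fusion. We also locate the border: provability is decidable when no fusion occurs negatively, and undecidable as soon as fusions of two atoms may occur negatively.
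\end{abstract}

The logic $T_\to$ of \emph{Ticket Entailment} \cite{AB75} is generated by modus ponens from the types of four combinators:
\begin{itemize}
\item $\mathsf B$ (prefixing): $(\chi\to\psi)\to((\phi\to\chi)\to(\phi\to\psi))$
\item $\mathsf B'$ (suffixing): $(\phi\to\chi)\to((\chi\to\psi)\to(\phi\to\psi))$
\item $\mathsf I$ (identity): $\phi\to\phi$
\item $\mathsf W$ (contraction): $(\phi\to(\phi\to\chi))\to(\phi\to\chi)$
\end{itemize}
Its decision problem stayed open for about fifty years. It was solved positively in \cite{Padovani13}, through an analysis of hereditarily right-maximal $\lambda$-terms, and independently in \cite{BD13}, through a reduction to the logic $R_\to$ of Relevant Implication.

The semantics and the proof theory of relevance logics rest on a binary operation that combines a premise with its argument. The connective expressing this operation is \emph{fusion}. It is governed by the two \emph{residuation rules}, which allow one to pass from $(\phi\circ\chi)\to\psi$ to $\phi\to(\chi\to\psi)$ and back \cite{MR72,RPMB82}. We write $\Tf$ for $T_\to$ extended with fusion. For $R_\to$ this extension is harmless. The decidability proved in \cite{Kripke59} persists, and so does the doubly exponential upper bound \cite{Schmitz16}. Ticket Entailment without contraction is also decidable in the presence of fusion \cite{Giambrone85}.

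The full logics $T$, $E$ and $R$ are undecidable \cite{Urquhart84}, and so is a wide interval of positive logics around them \cite{Knudstorp26}. Both proofs work with conjunction, disjunction and the distributive law. The undecidability proof for the full Lambek calculus with contraction \cite{CH16} also uses lattice connectives. In the family of $T$, $E$ and $R$, the published results thus suggest that the intensional connectives are decidable and that the difficulty comes from the extensional ones.

We show that this picture is wrong for $T$: \emph{the logic $\Tf$ is undecidable}. To our knowledge, no fragment of $T$, $E$ or $R$ without lattice connectives was previously known to be undecidable. In particular, the decidability of $T_\to$ cannot be explained by its structural rules alone, since $\Tf$ has the same ones.

The mechanism can be seen on a small example. In $\Tf$ the formula $((a\circ b)\circ x)\circ y$ implies both
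\[
x\circ(a\circ(b\circ y))\qquad\text{and}\qquad x\circ(b\circ(a\circ y)),
\]
whereas $(a\circ(b\circ x))\circ y$ implies only the second. Hypotheses introduced by implications are bracketed to the left, and they can be rearranged with great freedom. A fusion in an antecedent introduces hypotheses bracketed to the right. They form a word, and the only way to bring its last symbol to the front is to reverse the whole word. A word that can be reversed, read at one end and extended at one end is a pair of stacks.

\subsection*{Summary}
Section~\ref{s:words} derives the reversal of words from suffixing. Section~\ref{s:machines} puts two-stack machines in a normal form suited to a logic that has contraction and lacks weakening. In Section~\ref{s:complete} we associate a formula with each machine, and turn accepting runs into proofs of this formula. These proofs do not use the axiom $\mathsf B$.

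Sections~\ref{s:model} and~\ref{s:sound} establish the converse. We build a model of the positive logic $T$ out of binary trees, and attach to each tree a set of words, its \emph{readings}. The key lemma states that the structural rules never create a new reading. An accepting run can then be recovered from the validity of the formula.

In Section~\ref{s:positive} we deduce from Padovani's theorem that provability remains decidable when no fusion occurs negatively. The theorems are collected in Section~\ref{s:end}.

\section*{Preliminaries}
Unless otherwise stated, formulas are built from atoms with $\to$ and $\circ$. Fusion binds more tightly than implication, and implication associates to the right. A formula occurs \emph{positively} in itself. Polarity is reversed in the antecedent of an implication, and preserved in its consequent and in both sides of a fusion.

Given a set $\Sigma$ of combinators among $\mathsf B,\mathsf B',\mathsf I,\mathsf W$, we let $\Sigma^\circ$ be the calculus whose axiom schemes are the types of these combinators, and whose rules are modus ponens and the two residuation rules. Thus $\Tf=\mathsf{BB'IW}^\circ$. The \emph{positive logic} $\Tp$ extends $\Tf$ with the connectives $\wedge$ and $\vee$, the rule of adjunction (from $\phi$ and $\psi$ infer $\phi\wedge\psi$) and the schemes
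\begin{gather*}
\phi\wedge\psi\to\phi,\qquad \phi\wedge\psi\to\psi,\qquad \phi\to\phi\vee\psi,\qquad \psi\to\phi\vee\psi,\\
(\phi\to\chi)\wedge(\phi\to\psi)\to(\phi\to\chi\wedge\psi),\qquad
(\phi\to\psi)\wedge(\chi\to\psi)\to(\phi\vee\chi\to\psi),\\
\phi\wedge(\chi\vee\psi)\to(\phi\wedge\chi)\vee(\phi\wedge\psi).
\end{gather*}
A formula is \emph{deducible from} a set $H$ if it is provable when the elements of $H$ are added as axioms. No substitution is allowed in the elements of $H$.

The empty word is written $\varepsilon$. We write $\rev w$ for the word $w$ read backwards, and $a^+$ for $\{a^k\mid k\geq1\}$. Concatenation and reversal are extended to sets of words elementwise. Finite sequences of formulas are treated as words whose symbols are formulas.

\section{From fusions to words}\label{s:words}
In this section we fix the calculus $\mathsf{B'I}^\circ$, or any extension of it by axioms or hypotheses, and we write $\phi\leq\psi$ when $\phi\to\psi$ is provable. Residuation then reads: $\phi\circ\chi\leq\psi$ if and only if $\phi\leq\chi\to\psi$. The first lemma is standard \cite{MR72}. We include its proof to make clear that $\mathsf B$ is not needed.

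\begin{lemma}\label{l:basic}
The relation $\leq$ is reflexive and transitive. Moreover:
\begin{enumerate}
\item If $\phi\leq\phi'$ and $\chi\leq\chi'$, then $\phi\circ\chi\leq\phi'\circ\chi'$.
\item $(\phi\circ\chi)\circ\psi\leq\chi\circ(\phi\circ\psi)$.
\item In the presence of $\mathsf W$, we have $\phi\circ\psi\leq\phi\circ(\phi\circ\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Reflexivity is $\mathsf I$, and transitivity follows from $\mathsf B'$ and modus ponens. By residuation, $\phi\leq\chi\to\phi\circ\chi$ for all $\phi,\chi$.

(1) We have $\phi\leq\phi'\leq\chi'\to\phi'\circ\chi'\leq\chi\to\phi'\circ\chi'$, where the last step follows from $\chi\leq\chi'$ and $\mathsf B'$.

(2) Let $\omega=\chi\circ(\phi\circ\psi)$. By $\mathsf B'$,
\[
\phi\ \leq\ \psi\to\phi\circ\psi\ \leq\ (\phi\circ\psi\to\omega)\to(\psi\to\omega).
\]
Since $\chi\leq\phi\circ\psi\to\omega$, residuation and (1) give $\phi\circ\chi\leq\psi\to\omega$.

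(3) From $\phi\leq\phi\to\phi\circ\phi$ and $\mathsf W$ we get $\phi\leq\phi\circ\phi$. By (1) and (2), $\phi\circ\psi\leq(\phi\circ\phi)\circ\psi\leq\phi\circ(\phi\circ\psi)$.
\end{proof}

From now on (1) and residuation are used without mention.

\begin{definition}
For each sequence of formulas $\Gamma=\phi_1\dots\phi_n$ and each formula $\psi$, we let
\[
\Gamma[\psi]=\phi_1\circ(\phi_2\circ(\dots(\phi_n\circ\psi)\dots)).
\]
In particular $\varepsilon[\psi]=\psi$, and $\Gamma\Delta[\psi]=\Gamma[\Delta[\psi]]$.
\end{definition}

\begin{lemma}[Reversal]\label{l:rev}
$\Gamma[\phi]\circ\psi\leq\phi\circ\rev\Gamma[\psi]$.
\end{lemma}
\begin{proof}
By induction on $\Gamma$. The empty case is trivial. If $\Gamma=\chi\Delta$, then by Lemma~\ref{l:basic}.(2) and the induction hypothesis,
\[
(\chi\circ\Delta[\phi])\circ\psi\ \leq\ \Delta[\phi]\circ(\chi\circ\psi)\ \leq\ \phi\circ\rev\Delta[\chi\circ\psi]\ =\ \phi\circ\rev\Gamma[\psi].\qedhere
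\]
\end{proof}

We shall represent a word $\Gamma$ by $\Gamma[r]$, where $r$ is an atom called a \emph{pivot}. A goal can reverse the word by introducing a new pivot $s$ and asking for the old one in first position. It can append a letter at the same time.

\begin{definition}
For all atoms $r,s,a$ and each formula $\theta$, we let
\[
\turn_{r,s}(\theta)\ =\ s\to r\circ\theta,\qquad\qquad
\push^a_{r,s}(\theta)\ =\ a\circ s\to r\circ\theta.
\]
\end{definition}

\begin{lemma}\label{l:turn}\mbox{}
\begin{enumerate}
\item If $\rev\Gamma[s]\leq\theta$, then $\Gamma[r]\leq\turn_{r,s}(\theta)$.
\item If $\rev\Gamma a[s]\leq\theta$, then $\Gamma[r]\leq\push^a_{r,s}(\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:rev} with $\phi=r$, and with $\psi=s$ or $\psi=a\circ s$.
\end{proof}

\section{Two-stack machines}\label{s:machines}
A simulation of machines in $\Tf$ meets two obstacles. Contraction may duplicate a letter that has just been pushed, and every hypothesis must be used. We remove both at the level of machines. That duplications can be neutralised by a coding is known for channel machines \cite{CFP96}. The idea of runs that use every rule is taken from \cite{Schmitz16}.

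\subsection{Exact and loose runs}
\begin{definition}
A \emph{machine} consists of a finite set of states, an initial state $q_0$, a final state $q_f$, two disjoint finite alphabets $A_1,A_2$, and a finite set of \emph{transitions} of the form $(p,+a,q)$ or $(p,-a,q)$, where $p,q$ are states and $a\in A_1\cup A_2$.

A \emph{configuration} is a pair $(p,w)$, where $p$ is a state and $w\in A_1^*A_2^*$. The \emph{loose steps} between configurations are the following, for all $k\geq1$:
\[
\begin{array}{c|c|c}
 & a\in A_1 & a\in A_2\\ \hline
(p,+a,q) & (p,w)\longrightarrow(q,a^kw) & (p,w)\longrightarrow(q,wa^k)\\
(p,-a,q) & (p,aw)\longrightarrow(q,w) & (p,wa)\longrightarrow(q,w)
\end{array}
\]
A step is \emph{exact} unless it is a push with $k>1$. A loose (exact) \emph{run} is a finite sequence of consecutive loose (exact) steps. It is \emph{accepting} if it leads from $(q_0,\varepsilon)$ to $(q_f,\varepsilon)$. The machine \emph{accepts} if it has an exact accepting run.
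\end{definition}

The word $w$ consists of two stacks joined at their bottoms, with their tops at its two ends. Two stacks simulate the tape of a Turing machine \cite{HU79}, so acceptance is $\Sigma^0_1$-complete under many-one reductions.

\subsection{Tight machines}
\begin{definition}
A machine is \emph{tight} if it either has no loose accepting run, or has an exact accepting run in which every transition occurs.
\end{definition}

\begin{lemma}\label{l:tight}
From each machine $M$ one can compute a tight machine which accepts if and only if $M$ accepts.
\end{lemma}
\begin{proof}
(1) We first build a machine $M_1$. Add to $M$ a new initial state $h$, a new letter $b\in A_1$, and two new letters $m^1_\tau\in A_1$, $m^2_\tau\in A_2$ for each transition $\tau$. For each $\tau=(p,\pm a,q)$ add two paths of transitions through new states:
\begin{itemize}
\item an \emph{entry} from $h$ to $p$, labelled $+m^1_\tau,+m^2_\tau$, followed by $+a$ if $\tau$ pops $a$;
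\item an \emph{exit} from $q$ to $h$, labelled $-m^1_\tau,-m^2_\tau$, preceded by $-a$ if $\tau$ pushes $a$.
\end{itemize}
Add also a path from $h$ to $q_0$ labelled $+b,-b$. If $M$ accepts, then $M_1$ has an exact accepting run using every transition. This run performs, for each $\tau$, its entry, then $\tau$, then its exit. It then moves to $q_0$ and follows an accepting run of $M$.

Conversely, consider an exact accepting run of $M_1$. Suppose it leaves $h$ with empty stacks. If it takes the entry of $\tau$, then $m^1_\tau,m^2_\tau$ lie at the bottoms of the stacks. They can be removed only by the exit of $\tau$, which is also the only way back to $h$ and which leaves both stacks empty. If the run takes the path to $q_0$, it can never complete an exit. Hence the stacks are empty at each visit to $h$, the last visit is followed by the path to $q_0$, and the rest is an accepting run of $M$.

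(2) We build $M_2$ from $M_1$. Add new letters $e_1\in A_1$ and $e_2\in A_2$. For $a\in A_i$, replace each transition labelled $+a$ by a path labelled $+a,+e_i$, and each transition labelled $-a$ by a path labelled $-e_i,-a$, each through a new state. The exact accepting runs of $M_1$ and $M_2$ correspond to each other, and the correspondence preserves the property of using every transition.

It remains to show that every loose accepting run of $M_2$ is exact. In such a run each pushed occurrence of a letter is eventually popped. Suppose a step pushes $e_i^k$ with $k>1$. When the uppermost of these occurrences is popped, the next step must pop a letter other than $e_i$ from the same stack, which is impossible. Suppose a step pushes $a^k$ with $k>1$ and $a\neq e_i$. The lowest of these occurrences can be popped only just after an occurrence of $e_i$ lying directly on it. But each $e_i$ is pushed onto the uppermost occurrence pushed by the previous step, so no such $e_i$ ever exists. Therefore $M_2$ is tight, and it accepts if and only if $M$ does.
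\end{proof}

\section{From runs to proofs}\label{s:complete}
We now fix a machine $M$. Its states and letters are regarded as distinct atoms, and we choose four further atoms $x,y,u,v$ as pivots. Each transition will be described by a formula, its \emph{instruction}. The instructions are stored inside the word, between the two stacks, where they obstruct neither end. The main task is to fetch an instruction from this position without disturbing the word.

\subsection{The formula of a machine}
\begin{definition}\label{d:formula}
For each state $q$ we let
\[
\widehat q\ =\ u\to\turn_{u,v}(\turn_{v,y}(q))\ =\ u\to v\to u\circ(y\to v\circ q).
\]
The \emph{instruction} of a transition $\tau=(p,\pm a,q)$ is $f_\tau=x\circ\theta_\tau\to p$, where $\theta_\tau$ is given by
\[
\begin{array}{c|c|c}
 & a\in A_1 & a\in A_2\\ \hline
\rule{0pt}{2.6ex}(p,+a,q) & \turn_{y,x}(\push^a_{x,y}(\turn_{y,x}(\widehat q\,))) & \push^a_{y,x}(\widehat q\,)\\
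\rule{0pt}{2.6ex}(p,-a,q) & \turn_{y,x}(a\circ\widehat q\,) & a\circ\turn_{y,x}(\widehat q\,)
\end{array}
\]
The \emph{final instruction} is $f_*=x\circ y\to q_f$. If $f_1,\dots,f_n$ is an enumeration of all instructions, the final one included, we let
\[
\Phi_M\ =\ f_1\to\dots\to f_n\to x\to\widehat{q_0}.
\]
\end{definition}

The only fusions occurring negatively in $\Phi_M$ are of the form $a\circ x$ or $a\circ y$, where $a$ is a letter.

\subsection{Fetching an instruction}
The pivots $u$ and $v$ in $\widehat p$ provide two extra reversals. They serve to cut the word at the position of an instruction, bring this instruction to the front, and join the two parts again.

\begin{lemma}\label{l:fetch}
Let $f=x\circ\theta\to p$, and suppose $\rev\Gamma[y]\leq\theta$.
\begin{enumerate}
\item If $\Gamma=\Gamma_1\Gamma_2$, then $\Gamma_1f\,\Gamma_2[x]\leq\widehat p$.
\item In the presence of $\mathsf W$, if $f$ occurs in $\Gamma$, then $\Gamma[x]\leq\widehat p$.
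\item If $f$ is provable, then $\Gamma[x]\leq\widehat p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\xi=\Gamma_2[x]$ and $\eta=\Gamma_1[\xi\circ(f\circ v)]$. By Lemma~\ref{l:rev}, Lemma~\ref{l:basic}.(2) twice, and Lemma~\ref{l:rev} again,
\begin{align*}
(\Gamma_1[f\circ\xi]\circ u)\circ v
&\leq((f\circ\xi)\circ\rev{\Gamma_1}[u])\circ v\\
&\leq\rev{\Gamma_1}[u]\circ((f\circ\xi)\circ v)\\
&\leq\rev{\Gamma_1}[u]\circ(\xi\circ(f\circ v))\ \leq\ u\circ\eta.
\end{align*}
Now $\eta=\Gamma_1\,\xi\,f[v]$. Two further applications of Lemma~\ref{l:rev} give
\[
\eta\circ y\ \leq\ v\circ(f\circ(\xi\circ\rev{\Gamma_1}[y]))\ \leq\ v\circ(f\circ(x\circ\rev\Gamma[y]))\ \leq\ v\circ(f\circ(x\circ\theta))\ \leq\ v\circ p.
\]
Hence $\eta\leq y\to v\circ p$, and $\Gamma_1[f\circ\xi]\leq\widehat p$.

(2) Write $\Gamma=\Gamma_1f\,\Gamma_2$. By Lemma~\ref{l:basic}.(3), $\Gamma[x]\leq\Gamma_1ff\,\Gamma_2[x]$. Apply (1) to the decomposition of $\Gamma$ into $\Gamma_1$ and $f\,\Gamma_2$.

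(3) By Lemma~\ref{l:basic}.(2), $(\Gamma[x]\circ u)\circ v\leq u\circ(\Gamma[x]\circ v)$, and
\[
(\Gamma[x]\circ v)\circ y\ \leq\ v\circ(\Gamma[x]\circ y)\ \leq\ v\circ(x\circ\rev\Gamma[y])\ \leq\ v\circ(x\circ\theta)\ \leq\ v\circ p.\qedhere
\]
\end{proof}

\subsection{Simulation of a run}
\begin{lemma}\label{l:step}
Suppose $\tau$ yields an exact step from $(p,w_1w_2)$ to $(q,w_1'w_2')$, where $w_i,w_i'\in A_i^*$. Let $\Delta$ be any sequence of formulas, and let $\Gamma=w_1\Delta w_2$ and $\Gamma'=w_1'\Delta w_2'$. If $\Gamma'[x]\leq\widehat q$, then $\rev\Gamma[y]\leq\theta_\tau$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{l:turn} throughout. It gives first $\rev{\Gamma'}[y]\leq\turn_{y,x}(\widehat q\,)$.
\begin{itemize}
\item If $\tau$ pushes $a\in A_1$, then $\rev{\Gamma'}=\rev\Gamma a$. Hence $\Gamma[x]\leq\push^a_{x,y}(\turn_{y,x}(\widehat q\,))$, and so $\rev\Gamma[y]\leq\theta_\tau$.
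\item If $\tau$ pushes $a\in A_2$, then $\Gamma'=\Gamma a$. Hence $\rev\Gamma[y]\leq\push^a_{y,x}(\widehat q\,)$.
\item If $\tau$ pops $a\in A_1$, then $\Gamma[x]=a\circ\Gamma'[x]\leq a\circ\widehat q$. Hence $\rev\Gamma[y]\leq\turn_{y,x}(a\circ\widehat q\,)$.
\item If $\tau$ pops $a\in A_2$, then $\rev\Gamma[y]=a\circ\rev{\Gamma'}[y]\leq a\circ\turn_{y,x}(\widehat q\,)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{l:complete}
Suppose $M$ has an exact accepting run in which every transition occurs. Then:
\begin{enumerate}
\item $\Phi_M$ is provable in $\mathsf{B'IW}^\circ$;
\item $x\to\widehat{q_0}$ is deducible from $\{f_1,\dots,f_n\}$ in $\mathsf{B'I}^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider an exact run $\rho$ from $(p,w_1w_2)$ to $(q_f,\varepsilon)$, with $w_i\in A_i^*$. Let $\Delta$ list, once each and in any order, $f_*$ and the instructions of the transitions occurring in $\rho$. We prove by induction on $\rho$ that $w_1\Delta w_2[x]\leq\widehat p$.

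If $\rho$ is empty, the claim is $f_*[x]\leq\widehat{q_f}$. This is Lemma~\ref{l:fetch}.(1) with $\Gamma=\varepsilon$ and $\theta=y$.

Otherwise let $\tau$ be the first transition of $\rho$. Let $\Delta'$ be $\Delta$ if $\tau$ occurs again in $\rho$, and $\Delta$ without $f_\tau$ if it does not. Let $\Gamma=w_1\Delta'w_2$. The induction hypothesis and Lemma~\ref{l:step} give $\rev\Gamma[y]\leq\theta_\tau$. We conclude by Lemma~\ref{l:fetch}.(2) in the first case, and by Lemma~\ref{l:fetch}.(1) in the second.

For the given accepting run we obtain $f_n\dots f_1[x]\leq\widehat{q_0}$. By Lemma~\ref{l:basic}.(2) and induction on $n$,
\[
((\dots(f_1\circ f_2)\dots)\circ f_n)\circ x\ \leq\ f_n\dots f_1[x].
\]
The formula $\Phi_M$ follows by residuation.

(2) When the instructions are hypotheses, the same induction applies with $\Delta$ empty and with Lemma~\ref{l:fetch}.(3) at each step. It gives $x\leq\widehat{q_0}$.
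\end{proof}

\section{Structures and their readings}\label{s:model}
For the converse we must control everything that prefixing, suffixing and contraction can do to a word. We use the familiar model of downward closed sets over the free groupoid satisfying the structural laws of $T$. The new ingredient is an invariant of this groupoid. It is precise on the structures that represent configurations, and deliberately coarse elsewhere.

\subsection{A model of the positive logic}
\begin{definition}
\emph{Structures} are generated from the letters, the pivots and a new symbol $t$ by a binary operation $(X;Y)$. We write $X\rhd X'$ when $X'$ is obtained by rewriting a substructure of $X$ with one of the rules
\[
\begin{array}{llcll}
(b) & (X;Y);Z\ \rhd\ X;(Y;Z) &\qquad& (w) & X;Y\ \rhd\ (X;Y);Y\\
(b') & (X;Y);Z\ \rhd\ Y;(X;Z) && (t) & t;X\ \rhd\ X\quad\text{and}\quad X\ \rhd\ t;X.
\end{array}
\]
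We write $\rhd^*$ for the reflexive and transitive closure of $\rhd$. A set $\mathcal U$ of structures is \emph{closed} if $X\rhd X'$ and $X'\in\mathcal U$ imply $X\in\mathcal U$.

A \emph{valuation} maps each atom to a closed set. It is extended to all formulas by interpreting $\wedge,\vee$ as intersection and union, and by
\begin{align*}
\sem{\phi\to\psi}&=\{X\mid (X;Y)\in\sem\psi\text{ for all }Y\in\sem\phi\},\\
\sem{\phi\circ\psi}&=\{X\mid X\rhd^*(Y;Z)\text{ for some }Y\in\sem\phi,\ Z\in\sem\psi\}.
\end{align*}
All these sets are closed. A formula $\phi$ is \emph{true} if $t\in\sem\phi$.
\end{definition}

\begin{lemma}\label{l:model}
Under every valuation, $\phi\to\psi$ is true if and only if $\sem\phi\subseteq\sem\psi$. The axioms of $\Tp$ are true, and its rules preserve truth.
\end{lemma}
\begin{proof}
By $(t)$, a closed set contains $(t;Y)$ if and only if it contains $Y$. This gives the first statement, and with it $\mathsf I$ and modus ponens. Since $\sem\psi$ is closed, both $\sem{\phi\circ\chi}\subseteq\sem\psi$ and $\sem\phi\subseteq\sem{\chi\to\psi}$ say that $(Y;Z)\in\sem\psi$ for all $Y\in\sem\phi$ and $Z\in\sem\chi$. This gives residuation.

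Let $X\in\sem{\phi\to\chi}$, $Y\in\sem{\chi\to\psi}$ and $Z\in\sem\phi$. Then $Y;(X;Z)$ belongs to $\sem\psi$. So does $(Y;X);Z$ by $(b)$, and so does $(X;Y);Z$ by $(b')$. Hence $\mathsf B$ and $\mathsf B'$ are true. If $X\in\sem{\phi\to\phi\to\chi}$ and $Y\in\sem\phi$, then $(X;Y);Y$ belongs to $\sem\chi$, and so does $X;Y$ by $(w)$. Hence $\mathsf W$ is true. Adjunction and the schemes for $\wedge,\vee$ are immediate from the definitions.
\end{proof}

\subsection{Folds}
When $\Gamma[r]$ is fused with a new pivot, the rules $(b)$ and $(b')$ let us send the successive symbols of $\Gamma$ to the left or to the right of $r$. The following definition records the possible outcomes.

\begin{definition}
Let $w$ be a word and $c$ a symbol. A \emph{fold} of $wc$ is a word $w_1\,c\,\rev{w_2}$, where $w_1$ and $w_2$ are two complementary subsequences of $w$. The only fold of $\varepsilon$ is $\varepsilon$. We write $\Fold(w)$ for the set of folds of $w$, and $\Fold(K)$ for the set of folds of the elements of $K$.
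\end{definition}

\begin{lemma}\label{l:fold}\mbox{}
\begin{enumerate}
\item The set $\Fold(w)$ contains $w$, consists of permutations of $w$, and is closed under reversal.
\item If $w'\neq\varepsilon$, then $w\,\Fold(w')$ and $\Fold(w')\,\rev w$ are subsets of $\Fold(ww')$.
\item If $c$ does not occur in $w$, the only fold of $wc$ that begins with $c$ is $c\,\rev w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $w_2=\varepsilon$, and note that exchanging $w_1$ and $w_2$ reverses the fold. For (2), put the whole of $w$ in the first subsequence, or the whole of $w$ in the second. In (3), the subsequence $w_1$ must be empty.
\end{proof}

\subsection{Readings}
\begin{definition}
The \emph{top} of a structure is its rightmost leaf. Its \emph{support} is the set of letters and pivots occurring in it. It is \emph{simple} if no pivot occurs in it twice. A word \emph{fits} a structure if its set of symbols is the support of the structure and no pivot occurs in it twice.

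The set $\Read(X)$ of \emph{readings} of $X$ is defined as follows.
\begin{enumerate}
\item If $X$ is not simple, then $\Read(X)=\emptyset$.
\item If $X$ is simple and its top is not a pivot, then $\Read(X)$ is the set of all words that fit $X$.
\item If $X$ is a pivot, then $\Read(X)=\{X\}$.
\item If $X=(Y;Z)$ is simple and its top is a pivot, then
\[
\Read(X)=\Fold(\Read(Y))\ \Read(Z).
\]
\end{enumerate}
\end{definition}

For instance $\Read(t)=\{\varepsilon\}$, $\Read(a)=a^+$ for a letter $a$, and $\Read(a;(b;x))=a^+b^+x$. An immediate induction shows that every reading of $X$ fits $X$, and that it ends with the top of $X$ when this top is a pivot.

The first two clauses take care of contraction. A duplicated pivot leaves no reading at all. A structure whose top is not a pivot is granted every possible reading in advance, so that contraction cannot give it a new one.

\begin{lemma}\label{l:key}
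If $X\rhd X'$, then $X$ and $X'$ have the same top, and $\Read(X')\subseteq\Read(X)$.
\end{lemma}
\begin{proof}
Each rule preserves the top and the support, and no rule decreases the number of occurrences of a pivot. We prove the inclusion by induction on the depth of the rewritten substructure. If $X'$ is not simple there is nothing to prove, so assume that it is. Then $X$ is simple too. If their common top is not a pivot, they have the same readings. Assume that it is a pivot.

If $X=(Y;Z)$ and the step takes place inside $Y$ or inside $Z$, we conclude by clause (4) and the induction hypothesis. Otherwise the rule is applied to $X$ itself. It cannot be $(w)$, which would duplicate the top. For $(t)$, clause (4) gives $\Read(t;Y)=\Read(Y)$ whenever $Y$ is simple and its top is a pivot.

The remaining rules are $(b)$ and $(b')$. Let $X=(Y_1;Y_2);Z$, and let $K_i=\Fold(\Read(Y_i))$. Then $\Read(X')$ is $K_1K_2\,\Read(Z)$ or $K_2K_1\,\Read(Z)$. It suffices to show that
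\[
K_1K_2\ \cup\ K_2K_1\ \subseteq\ \Fold(\Read(Y_1;Y_2)).
\]
Suppose the top of $Y_2$ is not a pivot. Every word on the left fits $(Y_1;Y_2)$, so it is a reading of this structure, and it is a fold of itself.

Suppose the top of $Y_2$ is a pivot, so that $\Read(Y_1;Y_2)=K_1\,\Read(Y_2)$. Let $w\in K_1$ and $w'\in\Read(Y_2)$. The word $w'$ is not empty, and $\rev w\in K_1$ by Lemma~\ref{l:fold}.(1). By Lemma~\ref{l:fold}.(2),
\[
w\,\Fold(w')\subseteq\Fold(ww')\qquad\text{and}\qquad \Fold(w')\,w\subseteq\Fold(\rev w\,w'),
\]
and both $ww'$ and $\rev w\,w'$ are readings of $(Y_1;Y_2)$.
\end{proof}

This already accounts for the example of the introduction. The readings of $(a;(b;x));y$ that begin with $x$ form the set $x\,b^+a^+y$. As $xaby$ is a reading of $x;(a;(b;y))$, the first structure does not rewrite to the second.

\section{From proofs to runs}\label{s:sound}
We now choose a valuation under which all the instructions of $M$ are true, and under which $x\to\widehat{q_0}$ can be true only if $M$ has a loose accepting run. Each state is interpreted by the structures that have a reading from which the machine can accept.

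\begin{definition}
For each pivot $r$ and each set of words $K$, we let $\N(K,r)$ be the set of all structures $X$ such that
\begin{itemize}
\item the top of $X$ is not $r$, or
\item $wr\in\Read(X)$ for some $w\in K$.
\end{itemize}
For each state $p$, we let $K_p$ be the set of all $w\in A_1^*A_2^*$ such that some loose run leads from $(p,w)$ to $(q_f,\varepsilon)$. We fix a valuation such that
\[
\sem c=\{X\mid X\rhd^*c\}\ \text{ for each letter or pivot }c,\qquad
\sem p=\N(x\rev{K_p},\,y)\ \text{ for each state }p.
\]
\end{definition}

The sets $\N(K,r)$ are closed by Lemma~\ref{l:key}, and they grow with $K$. The next two lemmas are semantic converses of Lemma~\ref{l:turn}. The only discrepancy is that a pushed letter may be repeated.

\begin{lemma}\label{l:inv}
Let $r,s$ be distinct pivots and let $K$ be a set of words.
\begin{enumerate}
\item Let $c$ be a letter, or a pivot other than $s$ that occurs in no word of $K$. If $\sem\theta\subseteq\N(K,s)$, then $\sem{c\circ\theta}\subseteq\N(cK,s)$.
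\item If $\sem\theta\subseteq\N(rK,s)$, then $\sem{s\to\theta}\subseteq\N(\rev K,r)$.
\item Let $a$ be a letter, and let $K/a=\{w\mid wa^k\in K\text{ for some }k\geq1\}$. If $\sem\theta\subseteq\N(rK,s)$, then $\sem{a\circ s\to\theta}\subseteq\N(\rev{K/a},r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $X\in\sem{c\circ\theta}$ be of top $s$. Then $X\rhd^*(c;Z)$ for some $Z\in\sem\theta$. By Lemma~\ref{l:key} the top of $Z$ is $s$, so $ws\in\Read(Z)$ for some $w\in K$. Hence $Z$ is simple and its support is the set of symbols of $ws$. By the assumption on $c$, the structure $(c;Z)$ is simple. Since $c\in\Read(c)$, we have $cws\in\Read(c;Z)\subseteq\Read(X)$.

(2) Let $X\in\sem{s\to\theta}$ be of top $r$. Then $(X;s)\in\sem\theta$, so $rws\in\Read(X;s)$ for some $w\in K$. In particular $(X;s)$ is simple, and $rw$ is a fold of a reading of $X$. This reading is of the form $w_0r$, where $r$ does not occur in $w_0$. By Lemma~\ref{l:fold}.(3), $w=\rev{w_0}$, so $w_0\in\rev K$.

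(3) Let $X\in\sem{a\circ s\to\theta}$ be of top $r$. As $(a;s)\in\sem{a\circ s}$, there is $w\in K$ such that
\[
rws\ \in\ \Read(X;(a;s))\ =\ \Fold(\Read(X))\ a^+s.
\]
Thus $rw=w'a^k$, where $k\geq1$ and $w'$ is a fold of a reading $w_0r$ of $X$. The word $w'$ is not empty, so it begins with $r$. By Lemma~\ref{l:fold}.(3), $w'=r\rev{w_0}$. Hence $\rev{w_0}\in K/a$.
\end{proof}

\begin{lemma}\label{l:invturn}
Let $r,s$ be distinct pivots. Suppose $r$ occurs in no word of $K$, and $\sem\theta\subseteq\N(K,s)$. Then
\[
\sem{\turn_{r,s}(\theta)}\subseteq\N(\rev K,r)\qquad\text{and}\qquad
\sem{\push^a_{r,s}(\theta)}\subseteq\N(\rev{K/a},r).
\]
Moreover $\sem{\widehat q\,}\subseteq\N(K_q,x)$ for every state $q$.
\end{lemma}
\begin{proof}
For the two inclusions, apply Lemma~\ref{l:inv}.(1) with $c=r$, then Lemma~\ref{l:inv}.(2) or (3). Starting from $\sem q=\N(x\rev{K_q},y)$, the first inclusion gives in turn
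\[
\sem{\turn_{v,y}(q)}\subseteq\N(K_q\,x,\,v),\qquad
\sem{\turn_{u,v}(\turn_{v,y}(q))}\subseteq\N(x\rev{K_q},\,u).
\]
Lemma~\ref{l:inv}.(2), with $r=x$ and $s=u$, yields the last statement.
\end{proof}

\begin{lemma}\label{l:instr}
All the instructions of $M$ are true.
\end{lemma}
\begin{proof}
Each instruction is of the form $x\circ\theta\to p$. By Lemmas~\ref{l:model} and~\ref{l:inv}.(1), it suffices to show that $\sem\theta\subseteq\N(\rev{K_p},y)$.

For $f_*$ we have $\theta=y$. Every $X\in\sem y$ has the reading $y$ by Lemma~\ref{l:key}, and $\varepsilon\in K_{q_f}$.

Let $\tau=(p,\pm a,q)$. We use Lemmas~\ref{l:inv}.(1) and~\ref{l:invturn}. They give first $\sem{\turn_{y,x}(\widehat q\,)}\subseteq\N(\rev{K_q},y)$.
\begin{itemize}
\item Suppose $\tau$ pushes $a\in A_1$. Then $\sem{\push^a_{x,y}(\turn_{y,x}(\widehat q\,))}\subseteq\N(K,x)$, where $K$ is the set of all $w$ such that $a^kw\in K_q$ for some $k\geq1$. We have $K\subseteq K_p$, hence $\sem{\theta_\tau}\subseteq\N(\rev{K_p},y)$.
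\item Suppose $\tau$ pushes $a\in A_2$. Then $\sem{\theta_\tau}\subseteq\N(\rev{K_q/a},y)$, and $K_q/a\subseteq K_p$.
\item Suppose $\tau$ pops $a\in A_1$. Then $\sem{\theta_\tau}\subseteq\N(\rev{aK_q},y)$, and $aK_q\subseteq K_p$.
\item Suppose $\tau$ pops $a\in A_2$. Then $\sem{\theta_\tau}\subseteq\N(\rev{K_q\,a},y)$, and $K_q\,a\subseteq K_p$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{l:sound}
If $x\to\widehat{q_0}$ is deducible from $\{f_1,\dots,f_n\}$ in $\Tp$, then $M$ has a loose accepting run. This holds in particular if $\Phi_M$ is provable in $\Tp$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{l:model} and~\ref{l:instr}, the formula $x\to\widehat{q_0}$ is true. By Lemma~\ref{l:invturn}, the structure $x$ belongs to $\N(K_{q_0},x)$. Its top is $x$ and its only reading is $x$. Hence $\varepsilon\in K_{q_0}$.
\end{proof}

\section{Positive fusions}\label{s:positive}
In the encoding, the letters of the word are created by the negative fusions $a\circ x$ and $a\circ y$. We show that negative fusions are indispensable. A positive fusion can be replaced by a new atom together with a hypothesis, and such hypotheses can be handled by a decision procedure for $T_\to$.

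We use two results of \cite{Padovani13}. Let $(\omega_i)_{i\geq1}$ be a sequence of implicational formulas. For a finite set $I=\{i_1<\dots<i_k\}$ of positive integers, write $I\Rightarrow\psi$ when $\omega_{i_1}\to\dots\to\omega_{i_k}\to\psi$ is provable in $T_\to$. Put $\max\emptyset=0$.
\begin{itemize}
\item[(P1)] Provability in $T_\to$ is decidable (Theorem 6.1 of that paper).
\item[(P2)] If $I\Rightarrow\chi\to\psi$, $J\Rightarrow\chi$ and $\max I\leq\max J$, then $I\cup J\Rightarrow\psi$ (Lemma 1.9 of that paper).
\end{itemize}

\begin{lemma}\label{l:elim}
From each formula $\phi$ with no negative fusion one can compute a finite set $H$ of implicational formulas and an implicational formula $\phi^*$, such that $\phi$ is provable in $\Tf$ if and only if $\phi^*$ is deducible from $H$ in $\Tf$.
\end{lemma}
\begin{proof}
For each subformula $\chi\circ\psi$ of $\phi$, let $(\chi\circ\psi)^*$ be a new atom. Let $p^*=p$ for atoms, and $(\chi\to\psi)^*=\chi^*\to\psi^*$. Let $H$ be the set of all $\chi^*\to\psi^*\to(\chi\circ\psi)^*$, for $\chi\circ\psi$ a subformula of $\phi$.

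Substituting each fusion for its atom turns $\phi^*$ into $\phi$, and the elements of $H$ into theorems. This proves one direction.

For the other, work under the hypotheses $H$, so that $\chi^*\circ\psi^*\leq(\chi\circ\psi)^*$. Fusion is monotone. By $\mathsf B'$ and $\mathsf B$, implication is antitone in its antecedent and monotone in its consequent. By induction on the subformulas $\psi$ of $\phi$, we get $\psi\leq\psi^*$ if $\psi$ has no negative fusion, and $\psi^*\leq\psi$ if $\psi$ has no positive fusion. In particular $\phi\leq\phi^*$.
\end{proof}

The model used in the next proof is the semilattice semantics for $T_\to$ of \cite{Urquhart72}.

\begin{lemma}\label{l:deduce}
It is decidable whether an implicational formula $\phi$ is deducible in $\Tf$ from a finite set $H$ of implicational formulas.
\end{lemma}
\begin{proof}
Let $\omega_1,\dots,\omega_N$ be the distinct subformulas of $H\cup\{\phi\}$, and put $\omega_{i+N}=\omega_i$ for all $i\geq1$. Let $C$ be the least subset of $\{1,\dots,N\}$ such that, for all $j\leq N$:
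\begin{itemize}
\item if $\omega_j\in H$, then $j\in C$;
\item if $i,k\in C$ and $\omega_i=\omega_k\to\omega_j$, then $j\in C$;
\item if $I\subseteq C$ and $I\Rightarrow\omega_j$, then $j\in C$.
\end{itemize}
By (P1) the set $C$ is computable. Each $\omega_j$ with $j\in C$ is deducible from $H$. It remains to prove the converse.

Call \emph{world} any finite set of integers greater than $N$. For worlds $X,Y$, let $X\cdot Y=X\cup Y$ if $\max X\leq\max Y$, and leave $X\cdot Y$ undefined otherwise. Write $X\Vdash\psi$ when $I\cup X\Rightarrow\psi$ for some $I\subseteq C$. For $j\leq N$, we have $\emptyset\Vdash\omega_j$ if and only if $j\in C$. Interpret formulas by sets of worlds:
\begin{align*}
|p|&=\{X\mid X\Vdash p\},\\
|\chi\to\psi|&=\{X\mid X\cdot Y\in|\psi|\text{ for all }Y\in|\chi|\text{ such that }X\cdot Y\text{ is defined}\},\\
|\chi\circ\psi|&=\{X\cdot Y\mid X\in|\chi|,\ Y\in|\psi|,\ X\cdot Y\text{ is defined}\}.
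\end{align*}
We have $\emptyset\cdot Y=Y$. If $(X\cdot Y)\cdot Z$ is defined, then $X\cdot(Y\cdot Z)$ and $Y\cdot(X\cdot Z)$ are defined and equal to it. If $X\cdot Y$ is defined, then $(X\cdot Y)\cdot Y$ is defined and equal to it. As in Lemma~\ref{l:model}, the formulas $\psi$ such that $\emptyset\in|\psi|$ include the axioms of $\Tf$ and are closed under its rules.

We claim that $|\omega_j|=\{X\mid X\Vdash\omega_j\}$, by induction on $\omega_j$. The claim holds for atoms. Let $\omega_j=\chi\to\psi$.

Suppose $X\Vdash\chi\to\psi$, $Y\Vdash\chi$ and $X\cdot Y$ is defined. If $Y\neq\emptyset$, then $\max Y$ exceeds every element of $C$, and (P2) gives $X\cup Y\Vdash\psi$. If $Y=\emptyset$, then $X=\emptyset$, and the second condition on $C$ gives $\emptyset\Vdash\psi$. Hence $X\in|\chi\to\psi|$.

Conversely, suppose $X\in|\chi\to\psi|$. Choose $k$ greater than $N$ and than $\max X$, with $\omega_k=\chi$. Then $\{k\}\Vdash\chi$, so $X\cup\{k\}\Vdash\psi$. This is the same statement as $X\Vdash\chi\to\psi$.

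By the claim, $\emptyset\in|\psi|$ for all $\psi\in H$, hence for all $\psi$ deducible from $H$. So if $\omega_j$ is deducible from $H$ and $j\leq N$, then $j\in C$.
\end{proof}

In this model $a\circ(b\circ x)$ and $b\circ(a\circ x)$ have the same interpretation. The order of the letters, on which our encoding rests, is invisible to it.

\section{The two sides of the border}\label{s:end}
\begin{theorem}\label{t:main}
Ticket Entailment with fusion is undecidable. More generally, every set of formulas $L$ that contains the theorems of $\mathsf{B'IW}^\circ$ and is contained in the set of theorems of $\Tp$ is $\Sigma^0_1$-hard. This remains true when $L$ is restricted to the formulas in $\to,\circ$ whose negative fusions are all fusions of two atoms.
\end{theorem}
\begin{proof}
Let $M$ be a tight machine. Each of the following propositions implies the next one, and the last implies the first:
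\begin{itemize}
\item $M$ accepts;
\item $M$ has an exact accepting run in which every transition occurs (by tightness);
\item $\Phi_M$ is provable in $\mathsf{B'IW}^\circ$ (Lemma~\ref{l:complete});
\item $\Phi_M$ belongs to $L$;
\item $\Phi_M$ is provable in $\Tp$;
\item $M$ has a loose accepting run (Lemma~\ref{l:sound}).
\end{itemize}
The return to the first proposition is again by tightness. The formula $\Phi_M$ is computable from $M$ and has the stated form. By Lemma~\ref{l:tight}, acceptance is $\Sigma^0_1$-hard for tight machines.
\end{proof}

In particular $\Tf$ and $\mathsf{B'IW}^\circ$ are $\Sigma^0_1$-complete. The restriction on negative fusions cannot be pushed to the point of forbidding them.

\begin{theorem}
Provability in $\Tf$ is decidable for the formulas in which no fusion occurs negatively.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:elim} and~\ref{l:deduce}.
\end{proof}

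\begin{corollary}
The logic $\Tf$ lacks the finite model property: some unprovable formula is valid in every finite matrix that validates the axioms and the rules of $\Tf$.
\end{corollary}
\begin{proof}
Otherwise the unprovable formulas could be enumerated by searching for such matrices, and $\Tf$ would be decidable \cite{Harrop58}.
\end{proof}

In the proof of Theorem~\ref{t:main}, contraction serves only to copy instructions. It can be dropped if the instructions are given as hypotheses.

\begin{corollary}
Deducibility from a finite set of hypotheses is undecidable in every calculus between $\mathsf{B'I}^\circ$ and $\Tp$, in particular in the contraction-free calculus $\mathsf{BB'I}^\circ$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{l:complete}.(2) and~\ref{l:sound}, a tight machine accepts if and only if $x\to\widehat{q_0}$ is deducible from its instructions in the given calculus.
\end{proof}

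Suffixing, on the other hand, is what reverses words. Our method says nothing about the calculus $\mathsf{BIW}^\circ$, which has prefixing in its place.

\begin{thebibliography}{99}
\bibitem[Anderson and Belnap 1975]{AB75}
Anderson, A.~R., and Belnap Jr, N.~D. (1975) \emph{Entailment: The Logic of Relevance and Necessity, Vol.~1}. Princeton University Press.
\bibitem[Bimb\'o and Dunn 2013]{BD13}
Bimb\'o, K., and Dunn, J.~M. (2013) On the decidability of implicational ticket entailment. \emph{J. Symb. Log.} \textbf{78}~(1), 214--236.
\bibitem[C\'ec\'e \emph{et al.} 1996]{CFP96}
C\'ec\'e, G., Finkel, A., and Purushothaman Iyer, S. (1996) Unreliable channels are easier to verify than perfect channels. \emph{Inf. Comput.} \textbf{124}~(1), 20--31.
\bibitem[Chvalovsk\'y and Hor\v{c}\'{\i}k 2016]{CH16}
Chvalovsk\'y, K., and Hor\v{c}\'{\i}k, R. (2016) Full Lambek calculus with contraction is undecidable. \emph{J. Symb. Log.} \textbf{81}~(2), 524--540.
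\bibitem[Giambrone 1985]{Giambrone85}
Giambrone, S. (1985) $TW_+$ and $RW_+$ are decidable. \emph{J. Philos. Logic} \textbf{14}~(3), 235--254.
\bibitem[Harrop 1958]{Harrop58}
Harrop, R. (1958) On the existence of finite models and decision procedures for propositional calculi. \emph{Proc. Cambridge Philos. Soc.} \textbf{54}, 1--13.
\bibitem[Hopcroft and Ullman 1979]{HU79}
Hopcroft, J.~E., and Ullman, J.~D. (1979) \emph{Introduction to Automata Theory, Languages, and Computation}. Addison-Wesley.
\bibitem[Knudstorp 2026]{Knudstorp26}
Knudstorp, S.~B. (2026) Undecidability in relevant logic. arXiv:2605.29880.
\bibitem[Kripke 1959]{Kripke59}
Kripke, S. (1959) The problem of entailment. \emph{J. Symb. Log.} \textbf{24}~(4), 324.
\bibitem[Meyer and Routley 1972]{MR72}
Meyer, R.~K., and Routley, R. (1972) Algebraic analysis of entailment I. \emph{Logique et Analyse} \textbf{15}, 407--428.
\bibitem[Padovani 2013]{Padovani13}
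Padovani, V. (2013) Ticket Entailment is decidable. \emph{Math. Struct. Comput. Sci.} \textbf{23}~(3), 568--607. Statements are numbered as in arXiv:1106.1875.
\bibitem[Routley \emph{et al.} 1982]{RPMB82}
Routley, R., Plumwood, V., Meyer, R.~K., and Brady, R.~T. (1982) \emph{Relevant Logics and their Rivals, Vol.~1}. Ridgeview.
\bibitem[Schmitz 2016]{Schmitz16}
Schmitz, S. (2016) Implicational relevance logic is 2-\textsc{ExpTime}-complete. \emph{J. Symb. Log.} \textbf{81}~(2), 641--661.
\bibitem[Urquhart 1972]{Urquhart72}
Urquhart, A. (1972) Semantics for relevant logics. \emph{J. Symb. Log.} \textbf{37}~(1), 159--169.
\bibitem[Urquhart 1984]{Urquhart84}
Urquhart, A. (1984) The undecidability of entailment and relevant implication. \emph{J. Symb. Log.} \textbf{49}~(4), 1059--1073.
\end{thebibliography}
\end{document}
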